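\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[left=36truemm,right=36truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}

\newcommand{\prism}{\mathbf{\Delta}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\qcrys}{q\text{-}\mathrm{crys}}
\newcommand{\mcrys}{m\text{-}\mathrm{crys}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
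\DeclareMathOperator{\Hom}{Hom}

\title{Sites of higher level and semiperfect prisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of K.~Li's theorem that the $m$-prismatic (resp.\ $m$-$q$-crystalline) site of a formal scheme $X$ has the same topos and the same crystals as the prismatic (resp.\ $q$-crystalline) site of its $m$-th Frobenius twist. Every bounded prism has a flat cover with surjective Frobenius, and over such prisms the two sites coincide. The proof uses no envelopes and no equations for $X$, which need not be smooth or separated. We also reprove, without envelopes, Li's comparison of $m$-prismatic and $(m-1)$-$q$-crystalline crystals.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $p$ be a prime number. The prismatic and $q$-crystalline sites of Bhatt and Scholze \cite{BS22} probe a $p$-adic formal scheme $X$ by maps $\Spf(E/I_E)\to X$, where $(E,I_E)$ is a bounded prism or a $q$-PD pair. The ring $E$ carries a Frobenius lift $\phi$. On replacing $I_E$ by $J_E=(\phi^m)^{-1}(I_E)$, Li \cite{Li24} obtained sites of level $m$, in analogy with Berthelot's $m$-crystalline site. For $X$ smooth and separated he established the following results, the first two of which are modeled on Berthelot's Frobenius descent \cite{Ber00}.
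\begin{enumerate}[label=(\arabic*)]
\item Let $(A,I)$ be a bounded prism, let $X$ lie over $A/(\phi^m)^{-1}(I)$, and let $X'$ be its base change to $A/I$ along $\phi^m$. A natural functor $\rho:(X/A)_{m-\prism}\to(X'/A)_\prism$ induces equivalences of topoi and of categories of crystals (Theorems 1.15, 1.25 and Corollary 1.26 of \cite{Li24}).
\item The same is true of $\rho:(X/D)_{m\text{-}\qcrys}\to(X'/D)_{\qcrys}$ over a $q$-PD pair $(D,I)$ (Theorems 2.12, 2.18 and Corollaries 2.19, 2.20 of \cite{Li24}).
\item Over a $q$-PD pair, $(m-1)$-$q$-crystalline crystals on $X$ are equivalent to $m$-prismatic crystals on a reduction $\widetilde X$ of $X$ (Theorem 3.2 of \cite{Li24}).
\end{enumerate}

Li's proof of (1) follows the method of Oyama \cite{Oya17} and Xu \cite{Xu19}. Its main step is to cover each object of $(X'/A)_\prism$ by one coming from $(X/A)_{m-\prism}$. For this one chooses local equations for $X$, proves that two sequences derived from them are completely regular, forms their prismatic envelopes, and constructs a faithfully flat map between these envelopes. The construction is repeated with $q$-PD envelopes for (2). Gros, Le Stum and Quir\'os streamlined the treatment of crystals, and their account of the case $m=1$ uses the same two envelopes (Theorem 1.3 of \cite{GLQ22}). Ogus \cite{Ogu22} treats a version for smooth schemes over crystalline prisms.

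The aim of this article is to remove that step. The functor $\rho$ is induced by the injective ring map
\[
\phi^m:E/J_E\longrightarrow E/I_E,
\]
which is bijective as soon as $\phi$ is surjective on $E$. Every $E$ has a flat cover with this property, chosen without reference to $X$. Hence the two sites are the categories of elements of two presheaves with the same sheafification, and (1) and (2) follow for arbitrary $X$.

The source of these covers is the faithful flatness of Frobenius on a free $\delta$-ring (Lemma 2.11 of \cite{BS22}), on which Li's proof also depends. Bhatt and Scholze deduce from it that any given element of a $\delta$-ring lies flat locally in the image of $\phi$ (Corollary 2.12 of \cite{BS22}), and we run their argument for all elements at once. The use of semiperfect covers is familiar from \cite{FM87} and \cite{BMS19}, and comparing two theories through the rings in which points of $X$ take their values is in the spirit of \cite{Dri20} and \cite{BL22}. Our contribution is the observation that these covers alone suffice for (1) and (2).

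The sections are arranged as follows. In Section 1, we prove (1) for every $X$ (Theorem \ref{th:prism}). The core of the article is Propositions \ref{pr:cover} and \ref{pr:lociso}; what precedes them consists of definitions and standard descent. In Section 2, we observe that the same covers prove (2) for every $X$ (Theorem \ref{th:q}).

In Section 3, we deduce (3) under Li's hypotheses (Theorem \ref{th:shift}). This is the only place where smoothness is used. In Section 4, we apply the argument to the $m$-crystalline site (Theorem \ref{th:crys}). In Section 5, we compare the proofs with those of \cite{Li24} and \cite{GLQ22}.

Throughout, completions are classical unless called derived, and $\Spf$ refers to the $p$-adic topology. Rings are taken in a fixed universe. We write the arrows of our sites in the direction of ring maps, so that presheaves are covariant. No result of \cite{Li24} is used in the proofs.

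\section{The \textit{m}-prismatic site and semiperfect prisms}

We begin by describing the $m$-prismatic site through a presheaf on the site of all prisms. We then construct the semiperfect covers and prove (1).

Let $m\ge0$, let $(A,I)$ be a bounded prism, and put $\fa=(p,I)$. Let $\cP$ be the category of bounded prisms $(E,I_E)$ over $(A,I)$. A map in $\cP$ is called (faithfully) flat if it is $\fa$-completely (faithfully) flat; it is then (faithfully) flat modulo every $\fa^n$. We use the following basic facts from \cite{BS22}.
\begin{enumerate}[label=(\alph*)]
\item Colimits of $\delta$-rings are computed on underlying rings. The free $\delta$-ring $\Z_{(p)}\{x\}$ is a polynomial ring, and its Frobenius is faithfully flat (Remark 2.7, Lemma 2.11). By tensor products and filtered colimits, this extends to any set of variables.
\item For $E\in\cP$ we have $I_E=IE$, the ring $E$ is $\fa$-complete, $\delta$ is continuous, and $E/I_E$ is $p$-complete. If $B$ is a (faithfully) flat $\delta$-$E$-algebra, its $\fa$-completion $\widehat B$ is a bounded prism, (faithfully) flat over $E$. If $B$ is an \'etale $E$-algebra, $\widehat B$ has a unique structure of bounded prism flat over $E$ (Lemmas 2.17, 2.18, 3.5, 3.7).
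\item The pushout in $\cP$ of a flat map $E\to E'$ along any map $E\to E''$ is $E'\hot_EE''$, and it is flat over $E''$ (proof of Corollary 3.12).
\end{enumerate}
A \emph{cover} in $\cP$ is a finite family $(E\to E_j)_j$ such that $E\to\prod_jE_j$ is faithfully flat. This makes $\cP$ a site.

For a presheaf of sets $h$ on a site $\cS$, let $\cS/h$ denote the category of pairs $(E,x)$ with $x\in h(E)$, with the covers inherited from $\cS$.

\begin{defi}\label{def:site}
Put $J=(\phi^m)^{-1}(I)$ and $J_E=(\phi^m)^{-1}(I_E)$. The ring $E/J_E$ is $p$-complete, since it is a quotient of $E$ and embeds in $E/I_E$. For any $p$-adic formal scheme $X$ over $A/J$, define a presheaf on $\cP$ by
\[
h_{X,m}(E)=\Hom_{A/J}(\Spf(E/J_E),X).
\]
Let $h_{X,m}^\aff$ be the subpresheaf of maps that factor through an affine open of $X$. The \emph{$m$-prismatic site} is $(X/A)_{m-\prism}=\cP/h_{X,m}^\aff$. For $m=0$ it is written $(X/A)_\prism$.
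\end{defi}

\begin{rem}
This is Definition 1.1 of \cite{Li24}, and ``aff'' is the condition $(*)$ imposed there. Covers are written there as single maps, but finite Zariski families are also used as covers (see Remark 1.4 and the proof of Proposition 1.11 of \cite{Li24}); we have made this explicit. The categories of crystals below are defined without reference to the topology.
\end{rem}

\begin{con}\label{con:rho}
Let $X'$ be the base change of $X$ along $\phi^m:A/J\to A/I$. Regard $E/I_E$ as an $A/J$-algebra through this map. By the universal property of $X'$,
\[
h_{X',0}(E)=\Hom_{A/J}(\Spf(E/I_E),X).
\]
Since $A\to E$ commutes with $\phi$, we have an injective map of $A/J$-algebras
\begin{equation}\label{eq:frob}
\phi^m:E/J_E\longrightarrow E/I_E .
\end{equation}
It defines a map of presheaves $u:h_{X,m}\to h_{X',0}$. As $X'\to X$ is affine, $u$ restricts to $u^\aff:h_{X,m}^\aff\to h_{X',0}^\aff$. The functor
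\[
\rho:(X/A)_{m-\prism}\to(X'/A)_\prism,\qquad (E,x)\mapsto(E,u(x)),
\]
is that of Construction 1.5 of \cite{Li24}. We write $\mathrm C^*\sF=\sF\circ\rho$.
\end{con}

\begin{defi}\label{def:crystal}
Let $\cM(E)$ be the category of $\fa$-complete $E$-modules. Let $\cM^{\rm fp}(E)$ (resp.\ $\cM^{\rm tors}(E)$) be the full subcategory of finite projective modules (resp.\ of modules killed by a power of $\fa$). Completed base change makes these into fibered categories over $\cP$.

A \emph{crystal} on $\cP/h$ is a presheaf $\sF$ of modules with $\sF(E,x)\in\cM(E)$ such that $\sF(E,x)\hot_EE'\to\sF(E',x')$ is bijective for every map $(E,x)\to(E',x')$. Equivalently, it is a morphism of fibered categories $\cP/h\to\cM$. Crystals form a category $\sC_\prism(\cP/h)$, and $\cM^{\rm fp}$, $\cM^{\rm tors}$ give full subcategories $\sC^{\rm fp}$, $\sC^{\rm tors}$. The letter $\sC$ will stand for any one of the three.
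\end{defi}

The next lemma is essentially Lemma 1.1 of \cite{GLQ22}.

\begin{lem}\label{lem:stack}
The fibered categories $\cM$, $\cM^{\rm fp}$ and $\cM^{\rm tors}$ are stacks. In particular, crystals are sheaves.
\end{lem}

\begin{proof}
Since $\fa$ is finitely generated, $M\mapsto(M/\fa^nM)_n$ identifies $\cM(E)$ with the limit of the categories of $E/\fa^nE$-modules (Tag 09B8 of \cite{Sta}), compatibly with base change. So $\cM$ is a stack by faithfully flat descent modulo each $\fa^n$. A complete module $M$ is finite projective if and only if each $M/\fa^nM$ is finite projective over $E/\fa^nE$ (Tag 0D4B of \cite{Sta}), and this can be tested on a cover. Being killed by a power of $\fa$ can also be tested on a cover, since $M$ embeds in the finite product $\prod_jM\hot_EE_j$.
\end{proof}

\begin{rem}\label{rem:Li}
In Definitions 1.16 and 1.20 of \cite{Li24}, the values of a crystal must lie in the largest family of categories of modules whose completed base changes satisfy the sheaf condition and effective descent for flat covers. The values of a crystal are complete (take the identity map in the crystal condition), and by Lemma \ref{lem:stack} all complete modules meet these requirements. So our $\sC_\prism$ is the category considered there.
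\end{rem}

A map of presheaves is a \emph{local isomorphism} if it is locally injective and locally surjective, that is, if it becomes an isomorphism after sheafification.

\begin{lem}\label{lem:formal}
Let $v:h\to h'$ be a local isomorphism of presheaves on a site $\cS$. Composition with $\cS/h\to\cS/h'$ is an equivalence on sheaves, and also on morphisms of fibered categories into any stack over $\cS$.
\end{lem}

\begin{proof}
Let $h^\#$ be the sheafification of $h$. Sheaves on $\cS/h$ are equivalent to sheaves $G$ on $\cS$ with a map to $h^\#$, the value at $(E,x)$ being the fiber of $G(E)\to h^\#(E)$ over the image of $x$ (Expos\'e III, Proposition 5.4 of \cite{SGA4}). Moreover, $\cS/h^\#$ is the stackification of $\cS/h$, so the two have equivalent categories of morphisms into any stack (Section 02ZM of \cite{Sta}). Both descriptions are functorial in $h$, and $v^\#$ is an isomorphism.
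\end{proof}

\begin{lem}\label{lem:zar}
Let $(U_i)$ be an open cover of $X$. Every $x\in h_{X,m}(E)$ factors, on each member of some cover of $E$, through one of the $U_i$. In particular, $h_{X,m}^\aff\to h_{X,m}$ is a local isomorphism.
\end{lem}

\begin{proof}
Choose finitely many $f_j\in E$ whose standard opens cover $\Spec(E/(p,J_E))$ and are each mapped by $x$ into some $U_i$. For $f\in J_E$ we have $f^{p^m}\in\fa E$, so $(p,J_E)$ lies in the Jacobson radical of $E$. Hence the $f_j$ generate the unit ideal of $E$. By (b), the completions of the rings $E[1/f_j]$ form the required cover.
\end{proof}

We now come to the main point. We call a $\delta$-ring \emph{semiperfect} if its Frobenius lift is surjective.

\begin{prop}\label{pr:cover}
{\rm (cf.\ Corollary 2.12 of \cite{BS22})} Every $E\in\cP$ admits a faithfully flat map $E\to E^+$ to a semiperfect bounded prism.
\end{prop}

\begin{proof}
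Let $F\to E$ be the surjection from the free $\delta$-ring $F=\Z_{(p)}\{x_e\}_{e\in E}$ sending $x_e$ to $e$. Put
\[
F_\infty=\varinjlim\,(F\xrightarrow{\phi}F\xrightarrow{\phi}\cdots),\qquad B=E\otimes_FF_\infty,\qquad E^+=\widehat B .
\]
By (a), $F_\infty$ is faithfully flat over $F$. So $B$ is a faithfully flat $\delta$-$E$-algebra, and $E\to E^+$ is a faithfully flat map of bounded prisms by (b).

The Frobenius of $F_\infty$ is bijective and $B$ is a quotient of $F_\infty$, so $B$ is semiperfect. Thus $\phi:B\to\phi_*B$ is a surjection of $B$-modules, and it stays surjective after $\fa$-completion (Tag 0315 of \cite{Sta}). If $\fa=(p,a_1,\dots,a_r)$, then $\phi(\fa)B=(p,a_1^p,\dots,a_r^p)B$ defines the same topology as $\fa B$. Hence the completed map is the Frobenius of $E^+$.
\end{proof}

\begin{prop}\label{pr:lociso}
The maps $u$ and $u^\aff$ are local isomorphisms.
\end{prop}

\begin{proof}
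For a semiperfect prism the map \eqref{eq:frob} is an isomorphism, so $u$ is bijective on $E^+$. Therefore every section of $h_{X',0}$ over $E$ has a preimage over $E^+$, and two sections of $h_{X,m}$ over $E$ with the same image agree over $E^+$. This proves the assertion for $u$. For $u^\aff$, apply Lemma \ref{lem:zar} to $(X,m)$ and to $(X',0)$.
\end{proof}

\begin{thm}\label{th:prism}
Let $X$ be any $p$-adic formal scheme over $A/J$. Then $\mathrm C^*$ and its right adjoint $\mathrm C_*$ define an equivalence of topoi
\[
\mathrm C:\widetilde{(X/A)}_{m-\prism}\xrightarrow{\ \simeq\ }\widetilde{(X'/A)}_\prism .
\]
For $\sC=\sC_\prism,\sC^{\rm fp},\sC^{\rm tors}$, they induce mutually quasi-inverse equivalences
\[
\sC((X/A)_{m-\prism})\rightleftarrows\sC((X'/A)_\prism).
\]
\end{thm}

\begin{proof}
By Proposition \ref{pr:lociso} and Lemmas \ref{lem:stack} and \ref{lem:formal}, the functor $\mathrm C^*$ is an equivalence both on sheaves and on crystals. Its right adjoint on sheaves is then a quasi-inverse. Since crystals are sheaves and $\mathrm C^*$ preserves the structure sheaf $E\mapsto E$, it is a quasi-inverse on crystals too.
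\end{proof}

\begin{rem}
The proof gives a formula for $\mathrm C_*$. Let $(E,y)\in(X'/A)_\prism$ be an object whose image in $X$ lies in an affine open. The prism $E^+\hot_EE^+$ is semiperfect, by the completion argument in Proposition \ref{pr:cover}. So $y$ has unique preimages under $u^\aff$ over $E^+$ and over $E^+\hot_EE^+$, and
\[
(\mathrm C_*\sF)(E,y)=\mathrm{Eq}\bigl(\sF(E^+)\rightrightarrows\sF(E^+\hot_EE^+)\bigr).
\]
\end{rem}

\section{The \textit{m}-\textit{q}-crystalline site and semiperfect \textit{q}-PD pairs}

We now prove (2). All that has to be added to Section 1 is the known fact that a $q$-PD structure extends along a flat map of prisms.

Give $\Z_p[[q-1]]$ the $\delta$-structure with $\phi(q)=q^p$, and put $d=[p]_q=1+q+\dots+q^{p-1}$ and $\fa=(p,d)$. The ideals $\fa$ and $(p,q-1)$ define the same topology. For a bounded prism $(E,dE)$ over $(\Z_p[[q-1]],(d))$, set
\[
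N_E=\phi^{-1}(dE),\qquad \gamma(f)=\phi(f)/d-\delta(f)\quad(f\in N_E).
\]
The ideal $N_E$ contains $q-1$, and it is closed because $dE$ is closed and $\phi$ is continuous.

\begin{defi}\label{def:qpd}
Such a prism $E$ is \emph{admissible} if $E/(q-1)$ is $p$-torsion free and has finite $\fa$-complete Tor-amplitude over $E$. A \emph{$q$-PD pair} $(E,I_E)$ is an admissible prism $E$ with a closed ideal $I_E$ such that $q-1\in I_E\subseteq N_E$ and $\gamma(I_E)\subseteq I_E$.
\end{defi}

This restates Definition 2.1 of \cite{Li24}: an ideal $I_E$ containing $q-1$ is closed exactly when $E/I_E$ is $p$-complete. Below, a bar denotes the closure of an ideal.

\begin{lem}\label{lem:qflat}
{\rm (cf.\ Lemma 16.5 (5) of \cite{BS22})} Let $E\to E'$ be a flat map of bounded prisms with $E$ admissible. Then $E'$ is admissible. If $(E,I_E)$ is a $q$-PD pair, so is $(E',\overline{I_EE'})$.
\end{lem}

\begin{proof}
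The derived completion of $E'\otimes^L_EE/(q-1)$ is $p$-completely flat over the $p$-torsion free ring $E/(q-1)$, so it is discrete and $p$-torsion free. Its $H^0$ is $E'/(q-1)$, as this module is already derived complete. The bound on Tor-amplitude follows by base change. So $E'$ is admissible.

For $f\in N_{E'}$ we have $p\gamma(f)\equiv f^p$ modulo $q-1$. Hence an ideal between $(q-1)$ and $N_{E'}$ is stable under $\gamma$ if and only if its image $K$ in $E'/(q-1)$ satisfies $f^p\in pK$ for all $f\in K$. By the binomial formula this can be tested on generators, so it holds for $I_EE'$. It passes to the closure, since in the $p$-torsion free ring $E'/(q-1)$ the congruence $f\equiv g\pmod{p^{n+1}}$ implies $f^p/p\equiv g^p/p\pmod{p^n}$.
\end{proof}

Fix a $q$-PD pair $(D,I)$, and let $\cQ$ be the category of $q$-PD pairs over it. A \emph{cover} of $(E,I_E)$ is a family $(E_j,\overline{I_EE_j})_j$, where $(E\to E_j)_j$ is any cover of the underlying prism. Since the ideals of $q$-PD pairs are closed, base changes of covers are computed on the underlying prisms. So $\cQ$ is a site, and $\cM$, $\cM^{\rm fp}$, $\cM^{\rm tors}$ are stacks on it. Crystals are defined as in Definition \ref{def:crystal}.

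\begin{con}
Put $J=(\phi^m)^{-1}(I)$ and $J_E=(\phi^m)^{-1}(I_E)$. For a $p$-adic formal scheme $X$ over $D/J$, define a presheaf on $\cQ$ by
\[
k_{X,m}(E,I_E)=\Hom_{D/J}(\Spf(E/J_E),X).
\]
The \emph{$m$-$q$-crystalline site} of \cite{Li24} is $(X/D)_{m\text{-}\qcrys}=\cQ/k_{X,m}^\aff$. Let $X'$ be the base change of $X$ along $\phi^m:D/J\to D/I$. As in Construction \ref{con:rho}, the injections $\phi^m:E/J_E\to E/I_E$ define a map $u:k_{X,m}\to k_{X',0}$, a functor $\rho:(X/D)_{m\text{-}\qcrys}\to(X'/D)_{\qcrys}$, and a functor $\mathrm C^*$.
\end{con}

\begin{thm}\label{th:q}
Let $X$ be any $p$-adic formal scheme over $D/J$. Then $\mathrm C^*$ and its right adjoint $\mathrm C_*$ define an equivalence between the topoi of $(X/D)_{m\text{-}\qcrys}$ and $(X'/D)_{\qcrys}$. For $\sC=\sC_\prism,\sC^{\rm fp},\sC^{\rm tors}$, they induce mutually quasi-inverse equivalences
\[
\sC((X/D)_{m\text{-}\qcrys})\rightleftarrows\sC((X'/D)_{\qcrys}).
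\]
\end{thm}

\begin{proof}
Every $(E,I_E)\in\cQ$ is covered by $(E^+,\overline{I_EE^+})$, on which $u$ is bijective because $\phi$ is surjective. So $u$ is a local isomorphism. Lemma \ref{lem:zar} holds on $\cQ$ with the same proof: if $f\in J_E$, then $\phi^{m+1}(f)\in dE$, whence $f^{p^{m+1}}\in\fa E$. So $u^\aff$ is a local isomorphism, and we conclude by Lemma \ref{lem:formal} as in Theorem \ref{th:prism}.
\end{proof}

\begin{rem}
When $q=1$ in $D$, Corollary 2.20 of \cite{Li24} concerns a further category of crystals, for which the requirements of Remark \ref{rem:Li} are tested on all $p$-torsion free $p$-complete rings. The proof of Lemma \ref{lem:stack} does not use $\delta$-structures, so this category equals $\sC_\prism$.
\end{rem}

\section{The largest \textit{q}-PD ideal and the shift of level}

We prove (3) in two steps. First, $(m-1)$-$q$-crystalline crystals are the same as $m$-prismatic crystals defined only on admissible prisms. Second, for smooth $X$ such crystals extend uniquely to all prisms; by Section 1, this may be checked at level $0$.

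Let $(D,I)$ be a $q$-PD pair. Let $\cP$ be the site of bounded prisms over $(D,dD)$, and let $\cP^\circ$ be its full subcategory of admissible prisms. By Lemma \ref{lem:qflat}, $\cP^\circ$ contains every prism flat over one of its objects, in particular every prism flat over $D$. So $\cP^\circ$ is a site with the same covers, and stacks and local isomorphisms on $\cP$ restrict to stacks and local isomorphisms on $\cP^\circ$.

\begin{lem}\label{lem:max}
{\rm (cf.\ Corollary 16.8 of \cite{BS22})} For $E\in\cP^\circ$, the pair $(E,N_E)$ is a $q$-PD pair over $(D,I)$.
\end{lem}

\begin{proof}
We have $IE\subseteq N_E$ since $I\subseteq N_D$, so only stability under $\gamma$ has to be checked. In the $p$-torsion free ring $\Z_p[[q-1]]/(d)$ we have $p\delta(d)=\phi(d)=p$, so $\delta(d)\equiv1\pmod d$. If $\phi(f)=dg$, then
\[
\phi(\gamma(f))=\phi(g)-\delta(dg)=(1-\delta(d))\phi(g)-d^p\delta(g)\in dE.\qedhere
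\]
\end{proof}

\begin{con}
Let $m\ge1$, and put $J_q=(\phi^{m-1})^{-1}(I)$ and $J_\prism=(\phi^m)^{-1}(dD)$, so that $J_q\subseteq J_\prism$. Let $X$ be a $p$-adic formal scheme over $D/J_q$, and let $\widetilde X$ be its base change to $D/J_\prism$. For $E\in\cP^\circ$ we have $(\phi^{m-1})^{-1}(N_E)=(\phi^m)^{-1}(dE)$, and therefore
\begin{equation}\label{eq:max}
k_{X,m-1}(E,N_E)=h_{\widetilde X,m}(E).
\end{equation}
Define $\alpha:\cQ/k_{X,m-1}\to\cP/h_{\widetilde X,m}$ by $\alpha(E,I_E,x)=(E,\tilde x)$, where $\tilde x$ is the image of $x$ under $(E,I_E)\to(E,N_E)$. It restricts to the functor $(X/D)_{(m-1)\text{-}\qcrys}\to(\widetilde X/D)_{m-\prism}$ of Construction 3.1 of \cite{Li24}. As there, we write $\widehat\alpha_*\sF=\sF\circ\alpha$.
\end{con}

For the second step we need the usual lifting of \'etale maps.

\begin{lem}\label{lem:etale}
Let $B\in\cP$, and let $V\to\Spf(B/dB)$ be \'etale with $V$ affine. The functor sending a bounded prism $E$ over $B$ to $\Hom_{B/dB}(\Spf(E/dE),V)$ is represented by a bounded prism $B_V$ flat over $B$.
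\end{lem}

\begin{proof}
Modulo $p$, the formal scheme $V$ is given by an \'etale $B/\fa B$-algebra. Lift it to an \'etale $B$-algebra $C$ (Tag 04D1 of \cite{Sta}), and put $B_V=\widehat C$, a prism flat over $B$ by (b). By \'etaleness and completeness, both the set in the statement and the set of $B$-algebra maps $f:\widehat C\to E$ are identified with $\Hom_B(C,E/\fa E)$.

Any such $f$ commutes with $\delta$. Indeed, $c\mapsto(f(c),f(\delta c))$ and $c\mapsto(f(c),\delta f(c))$ define ring maps $C\to W_2(E/\fa^nE)$. They agree on $B$ and modulo the nilpotent kernel of $W_2(E/\fa^nE)\to E/\fa^nE$, so they are equal. As $n$ is arbitrary, $f\delta=\delta f$ on $C$, and on $\widehat C$ by continuity.
\end{proof}

\begin{prop}\label{pr:restrict}
Let $Y$ be a smooth and separated $p$-adic formal scheme over $D/dD$, and put $h=h_{Y,0}$. Then restriction $\sC(\cP/h)\to\sC(\cP^\circ/h)$ is an equivalence.
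\end{prop}

\begin{proof}
We use a \v Cech--Alexander argument. Cover $Y$ by affine opens $U_i$ with \'etale maps $t_i:U_i\to\widehat{\mathbf A}^{n_i}_{D/dD}$, and define presheaves over $h$ by
\[
g_i(E)=\{(y,e)\in h_{U_i,0}(E)\times E^{n_i}\mid t_i(y)=e\bmod d\}.
\]
We claim that each fiber product $g_{i_0}\times_h\dots\times_hg_{i_r}$ is represented by a prism $B_{i_0\dots i_r}$ flat over $D$.

By (a) and (b), the prism $P=D\{x_1,\dots,x_{n_i}\}^\wedge$ is flat over $D$ and represents $E\mapsto E^{n_i}$. So $g_i$ is represented by $P_V$, where $V$ is the pullback of $U_i$ along $\Spf(P/dP)\to\widehat{\mathbf A}^{n_i}_{D/dD}$. Next suppose that $G\to h$ is represented by a prism $B$ flat over $D$ and a section $y\in h(B)$. The open $V=y^{-1}(U_i)$ is affine since $Y$ is separated. Choose $b\in B_V^{n_i}$ lifting $t_i(y)$. A section of $G\times_hg_i$ over $E$ is a map $B_V\to E$ together with a tuple $e\in E^{n_i}$ congruent to $b$ modulo $d$. As $d$ is a nonzerodivisor in $E$, we have $e=b+dz$ for a unique $z\in E^{n_i}$. So $G\times_hg_i$ is represented by $B_V\{z_1,\dots,z_{n_i}\}^\wedge$, which is flat over $D$. The claim follows by induction on $r$.

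Let $h'\subseteq h$ be the presheaf image of $\coprod_ig_i$. By Lemma \ref{lem:zar} the inclusion is a local isomorphism, so by Lemma \ref{lem:formal} we may replace $h$ by $h'$ on both sites. For each $E$, the set $h'(E)$ is the quotient of $\coprod_ig_i(E)$ by the equivalence relation $\coprod_{i,j}(g_i\times_hg_j)(E)$. Hence, by the Yoneda lemma, a crystal on $\cP/h'$ amounts to modules of the given type over the $B_i$, with isomorphisms between their completed base changes to the $B_{ij}$ that satisfy the cocycle condition over the $B_{ijk}$. All these prisms lie in $\cP^\circ$, so crystals on $\cP^\circ/h'$ have the same description, compatibly with restriction.
\end{proof}

\begin{thm}\label{th:shift}
Let $X$ be smooth and separated over $D/J_q$. For $\sC=\sC_\prism,\sC^{\rm fp},\sC^{\rm tors}$, the functor
\[
\widehat\alpha_*:\sC((\widetilde X/D)_{m-\prism})\longrightarrow\sC((X/D)_{(m-1)\text{-}\qcrys})
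\]
is an equivalence.
\end{thm}

\begin{proof}
By Lemma \ref{lem:formal} and Lemma \ref{lem:zar} (on $\cP$ and on $\cQ$), we may drop the condition ``aff'' on both sides. Put $h=h_{\widetilde X,m}$ and $k=k_{X,m-1}$. The functor $\alpha$ factors as
\[
\cQ/k\xrightarrow{\ \alpha^\circ\ }\cP^\circ/h\subseteq\cP/h .
\]
By Lemma \ref{lem:max} and \eqref{eq:max}, there is a functor $\beta:\cP^\circ/h\to\cQ/k$ with $\beta(E,x)=(E,N_E,x)$, and $\alpha^\circ\beta=\mathrm{id}$. The natural map $(E,I_E,x)\to\beta\alpha^\circ(E,I_E,x)$ is the identity on $E$, so every crystal turns it into an isomorphism. Hence $\alpha^\circ$ and $\beta$ induce quasi-inverse equivalences on crystals.

It remains to see that $\sC(\cP/h)\to\sC(\cP^\circ/h)$ is an equivalence. Let $Y$ be the base change of $\widetilde X$ along $\phi^m:D/J_\prism\to D/dD$. By Proposition \ref{pr:lociso}, the map $h\to h_{Y,0}$ is a local isomorphism on $\cP$, hence on $\cP^\circ$. So Lemma \ref{lem:formal} reduces the assertion to Proposition \ref{pr:restrict}.
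\end{proof}

\section{Relation to Berthelot's theorem}

The same argument gives the classical Frobenius descent in the form considered in Section 4 of \cite{Li24}, again for arbitrary $X$.

Let $(D,J,I)$ be an $m$-PD ring with $p\in I$; we omit divided powers from the notation. Thus $I\subseteq J$ is a PD ideal, compatible with $p\Z_{(p)}$, and $a^{p^m}\in I$ for all $a\in J$. For a $D/J$-scheme $X$, an object of $(X/D)_{\mcrys}$ is an $m$-PD ring $(E,J_E,I_E)$ over $D$ in which $p$ is nilpotent, with a $D/J$-morphism $\Spec(E/J_E)\to X$ that factors through an affine open. Write $\sC^{\rm qcoh}$ for crystals with values in arbitrary modules. Let $X'$ be the base change of $X$ along the $p^m$-th power map $D/J\to D/I$. The $p^m$-th power maps $E/J_E\to E/I_E$ define a functor $\sigma:(X/D)_{\mcrys}\to(X'/D)_{\rm crys}$.

\begin{thm}\label{th:crys}
For every $D/J$-scheme $X$, the functor
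\[
\sigma^*:\sC^{\rm qcoh}((X'/D)_{\rm crys})\to\sC^{\rm qcoh}((X/D)_{\mcrys})
\]
is an equivalence.
\end{thm}

\begin{proof}
Let $\cR$ be the category of PD rings $(E,I_E)$ over $(D,I)$ in which $p$ is nilpotent. Divided powers extend uniquely along flat maps (Corollary 3.22 of \cite{BO78}). So the finite, jointly faithfully flat families $(E_j,I_EE_j)_j$ make $\cR$ a site, on which modules form a stack. Put $J_E^{\max}=\{f\in E\mid f^{p^m}\in I_E\}$ and
\[
l(E)=\Hom_{D/J}(\Spec(E/J_E^{\max}),X),\qquad l'(E)=\Hom_{D/I}(\Spec(E/I_E),X').
\]
Then $(X'/D)_{\rm crys}=\cR/(l')^\aff$, and $\cR/l^\aff$ is the full subcategory of $(X/D)_{\mcrys}$ on which $J_E=J_E^{\max}$. Every object maps naturally into this subcategory by the identity $(E,J_E,I_E)\to(E,J_E^{\max},I_E)$. As in Theorem \ref{th:shift}, restriction to the subcategory is therefore an equivalence on crystals.

By Lemma \ref{lem:formal}, it now suffices to show that $l^\aff\to(l')^\aff$ is a local isomorphism. Since $J_E^{\max}$ is a nil ideal, Zariski localization as in Lemma \ref{lem:zar} reduces this to the map $l\to l'$. The ring
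\[
E^+=E\otimes_{\Z[x_e\mid e\in E]}\Z[x_e^{1/p^\infty}\mid e\in E]
\]
is faithfully flat over $E$, and $E^+/pE^+$ is a quotient of a perfect ring. So the $p^m$-th power map $E^+/J_{E^+}^{\max}\to E^+/I_EE^+$ is bijective, and $l\to l'$ is bijective on the cover $E^+$.
\end{proof}

\section{Relation to the proofs of Li and Gros--Le Stum--Quir\'os}

We first compare the covers. Given $(E,y)\in(X'/A)_\prism$, Proposition 1.11 of \cite{Li24} and Theorem 1.3 of \cite{GLQ22} use the cover $E\hot_{S'}S$, where $S'\to S$ is a map of prismatic envelopes attached to local equations of $X$. Its effect is to adjoin $\phi^m$-preimages of lifts of the coordinates of $y$, and the envelopes serve to show that these preimages satisfy the equations of $X$. But this is automatic, because \eqref{eq:frob} is an injective ring map. This explains why the regular sequences, the theorems on prismatic and $q$-PD envelopes (Proposition 3.13 and Lemma 16.10 of \cite{BS22}) and the smoothness of $X$ can all be dispensed with. Moreover, since the comparison is made on presheaves, no separate verification of full faithfulness, continuity or cocontinuity of $\rho$ is required, and sheaves and crystals are handled together.

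We owe to \cite{GLQ22} the treatment of these sites as fibered categories over the site of prisms, as well as the functor $\beta$ in the proof of Theorem \ref{th:shift} (see Lemma 1.4 of \cite{GLQ22}). Their $q$-PD pairs are not required to be admissible, so in their setting $\beta$ is defined on all prisms and completes the comparison. With the definition of \cite{Li24} one also needs Proposition \ref{pr:restrict}, because $\cP^\circ\ne\cP$ in general. For example, take $E=\Z_p[\epsilon]/(\epsilon^2)$ with $\phi(\epsilon)=p\epsilon$ and $q=1+p\epsilon$. Then $dE=pE$, so $E$ is a bounded prism over $\Z_p[[q-1]]$, while $\epsilon$ is a nonzero $p$-torsion element of $E/(q-1)$.

\begin{thebibliography}{BMS19}
\addcontentsline{toc}{section}{References}

\bibitem[Ber00]{Ber00} P.~Berthelot, \emph{$\mathscr D$-modules arithm\'etiques II. Descente par Frobenius}, M\'em. Soc. Math. Fr. \textbf{81} (2000).

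\bibitem[BL22]{BL22} B.~Bhatt and J.~Lurie, \emph{The prismatization of $p$-adic formal schemes}, arXiv:2201.06124.

\bibitem[BMS19]{BMS19} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129} (2019), 199--310.

\bibitem[BO78]{BO78} P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem[BS22]{BS22} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022), 1135--1275; arXiv:1905.08229.

\bibitem[Dri20]{Dri20} V.~Drinfeld, \emph{Prismatization}, arXiv:2005.04746.

\bibitem[FM87]{FM87} J.-M.~Fontaine and W.~Messing, \emph{$p$-adic periods and $p$-adic \'etale cohomology}, Contemp. Math. \textbf{67} (1987), 179--207.

\bibitem[GLQ22]{GLQ22} M.~Gros, B.~Le Stum and A.~Quir\'os, \emph{Cartier transform and prismatic crystals}, arXiv:2203.09897.

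\bibitem[Li24]{Li24} K.~Li, \emph{Prismatic and $q$-crystalline sites of higher level}, Rend. Sem. Mat. Univ. Padova \textbf{151} (2024), 137--200; arXiv:2102.08151. Statement numbers refer to the arXiv text, whose introduction is unnumbered.

\bibitem[Ogu22]{Ogu22} A.~Ogus, \emph{Crystalline prisms: reflections and diffractions, present and past}, arXiv:2204.06621.

\bibitem[Oya17]{Oya17} H.~Oyama, \emph{PD Higgs crystals and Higgs cohomology in characteristic $p$}, J. Algebraic Geom. \textbf{26} (2017), 735--802.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 1, Lecture Notes in Math. \textbf{269}, Springer, 1972.

\bibitem[Sta]{Sta} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Xu19]{Xu19} D.~Xu, \emph{Lifting the Cartier transform of Ogus--Vologodsky modulo $p^n$}, M\'em. Soc. Math. Fr. \textbf{163} (2019).

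\end{thebibliography}

\end{document}
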